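\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rev}{\rightleftharpoons}

\title{Persistence and extinction in weakly reversible\\ reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution of a chemical or population model is persistent if all of its components have positive lower bounds. In a well mixed reactor, every positive solution of a weakly reversible mass action system is persistent and bounded. We determine whether this remains true when the species diffuse. For any two distinct diffusion coefficients, we construct a reversible, mass conserving network with constant rates that has a global smooth positive solution in which one species tends uniformly to zero. With three more species, the total mass tends to infinity. Thus the persistence and boundedness conjectures both fail for reaction-diffusion systems. On the other hand, we prove that every bounded solution of every weakly reversible reaction-diffusion system is persistent, for arbitrary positive diffusion coefficients and in any space dimension.
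\end{abstract}

\section{Introduction}

Mass action kinetics is the standard description of interacting chemical species, and it is also common in ecology and epidemiology. For well mixed species it gives polynomial differential equations. For species that move by diffusion it gives parabolic systems with polynomial reaction terms.

Two basic questions about such a model are whether a species can die out, and whether a species can accumulate without limit. A reaction network is \emph{weakly reversible} if each reaction lies on a directed cycle. The \emph{persistence conjecture} \cite{Fe,CNP} and the \emph{boundedness conjecture} \cite{An} assert that neither event occurs in a well mixed weakly reversible system, whatever the rate constants.

These conjectures were proved for two species in \cite{CNP}, and for one linkage class in \cite{An,GMS,BH}. Brunner and Craciun \cite{BC} extended the planar result to tropically endotactic systems, and Craciun \cite{Cr} developed toric differential inclusions to treat all dimensions. General proofs of both conjectures, and of the stronger property of permanence, appeared in the recent preprints \cite{OA1,OA2}. The stochastic counterpart, positive recurrence, was proved in \cite{CC,PDZL}.

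Less is known in the presence of diffusion. Complex balanced systems have an entropy, which gives global renormalized solutions \cite{Fi}. It also gives convergence to equilibrium when there are no boundary equilibria \cite{DFT,FT}, and for particular networks that have them \cite{DFT,CJPT}. A general weakly reversible network has no such entropy, and its convex invariant regions need not be preserved by unequal diffusion. To our knowledge, neither conjecture has been proved or disproved for reaction-diffusion systems. Diffusion is known to cause blow-up for other classes of nonlinearities \cite{MNY,PS}. Still, there is a good reason to expect that the conjectures survive. If space is replaced by finitely many compartments with linear exchange, the result is again a weakly reversible network, so its solutions are persistent and bounded.

\bigskip
The systems we consider have the form
\begin{equation}\label{rd}
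\partial_t u_i-d_i\Delta u_i=f_i(\bm u)\quad(i=1,\dots,n),\qquad
\bm f(\bm u)=\sum_{\bm y\to\bm y'}k_{\bm y\to\bm y'}\,\bm u^{\bm y}(\bm y'-\bm y),
\end{equation}
on a bounded, connected, smooth domain $\Omega$, with homogeneous Neumann boundary conditions. The sum runs over finitely many reactions between complexes $\bm y,\bm y'\in\bZ^n_{\ge0}$, and $\bm u^{\bm y}=\prod_i u_i^{y_i}$. The numbers $d_i$ and $k_{\bm y\to\bm y'}$ are positive constants.

Our main result is that both conjectures fail for \eqref{rd}. They fail even for \emph{reversible} networks, in which the reverse of each reaction is also a reaction.

\begin{theorem}\label{thmA}
Let $\Omega$ be a bounded interval and let $0<d_-<d_+$.
\begin{enumerate}
\item[(a)] There is a reversible system \eqref{rd} with $18$ species and all $d_i\in\{d_-,d_+\}$, in which every reaction preserves the number of molecules, that has a global smooth positive solution with
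\[
\lim_{t\to\infty}\ \max_{x\in\overline\Omega}u_1(x,t)=0 .
\]
\item[(b)] There is a reversible system \eqref{rd} with $21$ species and all $d_i\in\{d_-,d_+\}$ that has a global smooth positive solution with
\[
\lim_{t\to\infty}\int_\Omega u_{21}(x,t)\,dx=\infty .
\]
\end{enumerate}
\end{theorem}

The two diffusion coefficients may be arbitrarily close, although the networks depend on them. In part (a) the total mass is constant, but the solution forms a sequence of higher and higher peaks. Our second result shows that neither the peaks nor the unequal coefficients can be avoided.

\begin{theorem}\label{thmB}
Let the network in \eqref{rd} be weakly reversible.
\begin{enumerate}
\item[(a)] For arbitrary $d_1,\dots,d_n>0$, every bounded global positive solution is persistent.
\item[(b)] If $d_1=\dots=d_n$, every positive solution is global, bounded and persistent.
\end{enumerate}
\end{theorem}

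In particular, if the diffusion coefficients on an interval are to be chosen from a prescribed set, then the conjectures hold for all weakly reversible networks exactly when that set has one element.

\bigskip
Both proofs start from the idea of \cite{BC}. One forgets the values of the rate coefficients and retains only the directions of motion that they allow. These directions are governed by the dominant monomials, and hence by the position of $\log\bm u$ relative to a fattened polyhedral fan. Polygons whose sides support the allowed directions are then invariant for all choices of the coefficients at once.

To prove Theorem \ref{thmB}(a), we show that the spatial average of a bounded solution solves such a differential inclusion. To prove Theorem \ref{thmA}, we use the idea in reverse. We write down functions whose reaction terms obey the dominance constraints. We then show that these constraints, in an algebraic form, suffice to produce a reversible network with \emph{constant} rates. The strategy of choosing the solution first and the reaction terms afterwards is due to Pierre and Schmitt \cite{PS}, as is the observation that two diffusion coefficients can concentrate a conserved density. Here we repeat the concentration infinitely often, and use it to move mass against the direction preferred by a reversible reaction.

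Section \ref{sec:incl} constructs invariant polytopes, and Section \ref{sec:pers} proves Theorem \ref{thmB}. Section \ref{sec:var} replaces variable coefficients by constant ones. Section \ref{sec:ex} proves Theorem \ref{thmA}, using only Section \ref{sec:var}, and applies Theorem \ref{thmB} to bimolecular networks.

\section{Differential inclusions}\label{sec:incl}

\subsection{Persistence and variable coefficients}

A \emph{positive solution} of \eqref{rd} is a classical solution whose initial data are continuous and strictly positive on $\overline\Omega$. It stays positive as long as it exists, because each negative term of $f_i$ contains the factor $u_i$.

\begin{definition}
A global positive solution is \emph{bounded} if each $u_i$ is bounded on $\overline\Omega\times[0,\infty)$. It is \emph{persistent} if each $u_i$ has a positive lower bound there.
\end{definition}

For $\varepsilon\in(0,1)$ we associate with the network the differential inclusion $\dot{\bm u}\in\bm F_\varepsilon(\bm u)$ on $\bR^n_{>0}$, where
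\[
\bm F_\varepsilon(\bm u)=\Big\{\sum_{\bm y\to\bm y'}\kappa_{\bm y\to\bm y'}\,\bm u^{\bm y}(\bm y'-\bm y)\ \Big|\ \varepsilon\le\kappa_{\bm y\to\bm y'}\le1/\varepsilon\Big\}.
\]
We need invariant polytopes for this inclusion, which play the role of the polygons of \cite{CNP,BC}. We claim no novelty for this section. Polyhedral barriers in all dimensions go back to \cite{Cr}, and we credit the construction by minima of affine functions to \cite{OA1}. We give a complete proof because the main results of \cite{OA1,OA2} are stated for constant rates.

We write $\|\cdot\|$ for the maximum norm and $h^{\bm p}=(h^{p_1},\dots,h^{p_n})$ for $h\in(0,1)$.

\begin{lemma}\label{lem:half}
Let the network be weakly reversible. For each $\bm r\in\bR^n$ there is $E(\bm r)>0$ with the following property. If $h$ is small enough, depending on $\bm r$ and $\varepsilon$, then $\bm r\cdot\bm v\ge0$ whenever $\|\bm p-\bm r\|<E(\bm r)$ and $\bm v\in\bm F_\varepsilon(h^{\bm p})$.
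\end{lemma}

\begin{proof}
Let $\gamma>0$ be a lower bound for the positive numbers among $\bm r\cdot(\bm y-\hat{\bm y})$, where $\bm y,\hat{\bm y}$ range over all complexes. Choose $E(\bm r)$ so that $\bm p\cdot(\bm y-\hat{\bm y})\ge\gamma/2$ for all these pairs when $\|\bm p-\bm r\|<E(\bm r)$. Put $\bm u=h^{\bm p}$.

Suppose a reaction $\bm y\to\bm y'$ has $\bm r\cdot\bm y'<\bm r\cdot\bm y$. A directed path from $\bm y'$ back to $\bm y$ contains a reaction $\hat{\bm y}\to\hat{\bm y}'$ with $\bm r\cdot\hat{\bm y}<\bm r\cdot\bm y\le\bm r\cdot\hat{\bm y}'$. That reaction contributes at least $\varepsilon\gamma\bm u^{\hat{\bm y}}$ to $\bm r\cdot\bm v$, while $\bm u^{\bm y}\le h^{\gamma/2}\bm u^{\hat{\bm y}}$. Thus each of the finitely many negative terms of $\bm r\cdot\bm v$ is $O(h^{\gamma/2})$ times a positive term.
\end{proof}

\subsection{Piecewise linear barriers}

A \emph{piece} is an affine function $\ell(\bm u)=\bm r\cdot\bm u+\theta(h)$, whose slope $\bm r$ is fixed and whose offset $\theta$ depends on $h$. Given a finite family of pieces, we say that $\ell$ is \emph{active at} $\bm p$ if there are sequences $h_j\to0$ and $\bm p_j\to\bm p$ in $\bR^n$ such that, for $h=h_j$, the piece $\ell$ is minimal in the family at the point $h_j^{\bm p_j}$. By a diagonal argument, the set of points at which $\ell$ is active is closed.

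\begin{lemma}\label{lem:pieces}
Let $a\le b$ and let $E:[a,b]^n\to(0,\infty)$ be any function. There is a finite nonempty family of pieces, with slopes in $[a,b]^n$ and offsets $o(h^a)$, such that
\begin{equation}\label{close}
\|\bm p-\bm r\|<E(\bm r)\quad\text{whenever a piece of slope $\bm r$ is active at }\bm p\in[a,b]^n .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$. The argument for $n=1$ does not invoke the induction hypothesis.

\medskip\noindent
{\bf A family for each value of $\min_i p_i$.}
Fix $t\in[a,b]$. We construct a family $\cF_t$ that satisfies \eqref{close} when $\min_ip_i=t$. It contains the piece $t\sum_iu_i$, which we call the piece of type $0$. If $t=b$, this piece suffices.

Otherwise put $s_0=b$ and proceed as follows for $k=1,\dots,n-1$. Choose $s_k\in(t,s_{k-1})$ such that $s_k-t<E(\bm r)$ for all slopes $\bm r$ introduced so far. For each set $I$ of $k$ indices, extend vectors in $[s_k,b]^I$ by the value $t$ outside $I$. Apply the induction hypothesis on $[s_k,b]^I$, with $E$ evaluated at the extended vectors. Extend the resulting slopes in the same way, and subtract $h^{s_k}$ from the offsets. These are the pieces of type $k$ with index set $I$. Each satisfies
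\begin{equation}\label{typek}
\ell(\bm u)-t\sum_iu_i=\sum_{i\in I}(r_i-t)u_i-(1+o(1))h^{s_k}.
\end{equation}

Suppose a piece of type $k\ge0$, with index set $I$ and slope $\bm r$, is active at $\bm p$, where $\min_ip_i=t$. Comparison with type $0$ gives $p_i\ge s_k$ for $i\in I$. The induction hypothesis then gives $|p_i-r_i|<E(\bm r)$ for $i\in I$.

Now let $i\notin I$. If $k=n-1$, then $p_i=t=r_i$. If $k<n-1$ and $p_i>s_{k+1}$, then for a piece with index set $I\cup\{i\}$ the quantity \eqref{typek} equals $-(1+o(1))h^{s_{k+1}}$. For the active piece it is at least $-2h^{s_k}$, which contradicts minimality. Therefore $t\le p_i\le s_{k+1}<t+E(\bm r)$, as required.

For each piece, the set of $\bm p$ that violate \eqref{close} is compact and misses $\{\min_ip_i=t\}$. Hence there is $\delta_t>0$ such that $\cF_t$ satisfies \eqref{close} whenever $|\min_ip_i-t|<\delta_t$. By \eqref{typek} we may decrease $\delta_t$ so that, uniformly for $\bm u\in\bR^n_{>0}$,
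\begin{equation}\label{minFt}
\min_{\ell\in\cF_t}\ell(\bm u)=t\sum_iu_i+O(h^{t+\delta_t}).
\end{equation}

\medskip\noindent
{\bf Joining the families.}
Take a minimal finite cover of $[a,b]$ by intervals $(t-\delta_t,t+\delta_t)$, with centers $t_0<\dots<t_J$. Consecutive intervals have a common point $z_j\in(t_{j-1},t_j)$. Put $z_0=a$ and $z_{J+1}=b$, so that $[z_j,z_{j+1}]$ lies in the interval with center $t_j$. Subtract $h^{z_1}+\dots+h^{z_j}$ from each piece of $\cF_{t_j}$, and take the union over $j$. All offsets are $o(h^a)$.

Let $\Lambda_j$ be the minimum of the $j$th shifted family. By \eqref{minFt},
\[
\Lambda_j(\bm u)-\Lambda_{j-1}(\bm u)=(t_j-t_{j-1})\sum_iu_i-(1+o(1))h^{z_j}.
\]
If a piece of the $j$th family is active in the union at $\bm p\in[a,b]^n$, comparison with the neighboring families gives $z_j\le\min_ip_i\le z_{j+1}$. The piece is also active at $\bm p$ within $\cF_{t_j}$, so \eqref{close} holds.
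\end{proof}

\subsection{Invariant polytopes}

\begin{proposition}\label{prop:poly}
Let the network be weakly reversible, let $\varepsilon\in(0,1)$, and let $K\subset\bR^n_{>0}$ be compact and nonempty. There is a compact convex polytope $\cR$ with $K\subset\cR\subset\bR^n_{>0}$ such that $\bm n\cdot\bm v\le0$ for every $\bm u\in\partial\cR$, every outward normal $\bm n$ at $\bm u$, and every $\bm v\in\bm F_\varepsilon(\bm u)$.
\end{proposition}

\begin{proof}
Take $E$ from Lemma \ref{lem:half}, decreased so that $E(\bm0)\le1$ and $E(\bm r)\le\|\bm r\|$ for $\bm r\ne\bm0$. Apply Lemma \ref{lem:pieces} on $[-1,1]^n$. For small $h$ we have:
\begin{enumerate}
\item[(i)] if a piece of slope $\bm r$ is minimal at $h^{\bm p}$ with $\bm p\in[-1,1]^n$, then $\|\bm p-\bm r\|<E(\bm r)$;
\item[(ii)] $K\subset(h,1/h)^n$, and only pieces of slope $\bm 0$ are minimal at points of $K$.
\end{enumerate}
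Indeed, a failure along a sequence $h\to0$ would contradict \eqref{close} after passing to a subsequence, with limit $\bm p=\bm0$ in the case of (ii). Fix such an $h$, small enough that Lemma \ref{lem:half} also applies to each of the finitely many slopes.

Let $\theta_*$ be the least value of a piece of slope $\bm0$, and put
\[
\cR=\{\bm u\in\bR^n\mid\ell(\bm u)\ge\theta_*\text{ for every piece }\ell\}.
\]
By (ii), $K\subset\cR$. A piece of slope $\bm0$ is minimal at each point of $\cR$, so by (i) the set $\cR$ misses the boundary of $[h,1/h]^n$. Being convex, it lies inside this box.

An outward normal at $\bm u\in\partial\cR$ is a nonnegative combination of vectors $-\bm r$, where $\bm r$ is the slope of a piece with $\ell(\bm u)=\theta_*$. Such a piece is minimal at $\bm u$, so (i) and Lemma \ref{lem:half} give $\bm r\cdot\bm v\ge0$.
\end{proof}

\section{Persistence of bounded solutions}\label{sec:pers}

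We prove Theorem \ref{thmB} by embedding the dynamics of the spatial average into the inclusion $\bm F_\varepsilon$. For this, the average of each monomial must be comparable to the same monomial of the averages, however small the concentrations become. The following Harnack inequality provides the comparison. It holds for every network.

\begin{lemma}\label{lem:harnack}
Let $\bm u$ be a global positive solution of \eqref{rd} with $u_i\le M$ for all $i$. There is a constant $C$, depending only on $M$, $\Omega$ and the system, such that
\[
\max_{\overline\Omega}u_i(\cdot,t)\le C\min_{\overline\Omega}u_i(\cdot,t)\qquad\text{for all $i$ and all }t\ge n .
\]
\end{lemma}

\begin{proof}
By a shift of time it suffices to treat $t=n$. The constant $C$ may increase from line to line. Put $d=\min_id_i$. The Neumann heat semigroup $e^{s\Delta}$ preserves positivity and is a contraction of $L^\infty$. For $s\ge d$, its kernel lies between two positive constants.

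We show by induction on $j=0,\dots,n$ that there is a set $J$ of $j$ species with
\begin{equation}\label{ind}
\sup_{\Omega\times[j,n]}u_i\le C\inf_{\Omega\times[j,n]}u_i\qquad(i\in J).
\end{equation}
For $j=0$ there is nothing to prove. Assume \eqref{ind} for some $j<n$, and put $U=\sum_{i\notin J}u_i$.

Let $i\notin J$. The terms of $f_i$ that involve only species in $J$ have nonnegative coefficients. By \eqref{ind}, their sum lies between $b_i$ and $Cb_i$ on $\Omega\times[j,n]$, for some number $b_i\ge0$. Every other term is at most $CU$, and every negative term is at least $-Cu_i$. Therefore
\begin{equation}\label{twosided}
b_i-Cu_i\le\partial_tu_i-d_i\Delta u_i\le C(b_i+U)\quad\text{on }\Omega\times(j,n].
\end{equation}
Put $q_i=b_i+\int_\Omega u_i(x,j)\,dx$ and $q=\max_{i\notin J}q_i$. The left inequality and the lower bound on the kernel give
\begin{equation}\label{lower}
u_i\ge q_i/C\quad\text{on }\Omega\times[j+1,n].
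\end{equation}

For an upper bound, fix $t\in[j+1,n]$ and put $\phi(s)=\|e^{d(t-s)\Delta}U(s)\|_{L^\infty}$ for $s\in[j,t]$. The right inequality in \eqref{twosided} gives
\[
u_i(s)\le e^{d_i(s-j)\Delta}U(j)+C\int_j^se^{d_i(s-s')\Delta}\big(q+U(s')\big)\,ds' .
\]
Apply $e^{d(t-s)\Delta}$ and sum over $i\notin J$. Since $d(t-s)+d_i(s-s')\ge d(t-s')$, we obtain
\[
\phi(s)\le n\phi(j)+C\int_j^s\big(q+\phi(s')\big)\,ds' .
\]
The upper bound on the kernel gives $\phi(j)\le Cq$. By Gronwall's inequality, $\|U(t)\|_{L^\infty}=\phi(t)\le Cq$. Together with \eqref{lower}, this shows that a species $i\notin J$ with $q_i=q$ can be added to $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(a) Let a bar denote the average over $\Omega$. Integrating \eqref{rd} gives
\[
\frac{d\bar{\bm u}}{dt}=\bm g(\bar{\bm u},t):=\sum_{\bm y\to\bm y'}\kappa_{\bm y\to\bm y'}(t)\,\bar{\bm u}^{\bm y}(\bm y'-\bm y),\qquad
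\kappa_{\bm y\to\bm y'}(t)=k_{\bm y\to\bm y'}\frac{\overline{\bm u^{\bm y}}(t)}{\bar{\bm u}(t)^{\bm y}} .
\]
By Lemma \ref{lem:harnack}, these coefficients lie in some interval $[\varepsilon,1/\varepsilon]$ for $t\ge n$. Take $\cR$ from Proposition \ref{prop:poly} with $K=\{\bar{\bm u}(n)\}$, and let $\Pi$ be the Euclidean projection onto $\cR$. Then $(\bar{\bm u}-\Pi\bar{\bm u})\cdot\bm g(\Pi\bar{\bm u},t)\le0$ for $t\ge n$. Since $\bm g$ is locally Lipschitz in its first argument, uniformly in $t\ge n$,
\[
\frac{d}{dt}|\bar{\bm u}-\Pi\bar{\bm u}|^2=2(\bar{\bm u}-\Pi\bar{\bm u})\cdot\bm g(\bar{\bm u},t)\le C|\bar{\bm u}-\Pi\bar{\bm u}|^2 .
\]
Hence $\bar{\bm u}(t)\in\cR$ for $t\ge n$. Lemma \ref{lem:harnack} now gives a positive lower bound for each $u_i$ when $t\ge n$. On $\overline\Omega\times[0,n]$, such a bound follows from continuity.

(b) This follows from Proposition \ref{prop:poly} by the usual invariance argument \cite{We}. Choose $\varepsilon$ so that all rate constants lie in $[\varepsilon,1/\varepsilon]$, and let $K$ be the range of the initial data. The map $\bm u\mapsto\bm u-\Pi\bm u$ is Lipschitz and monotone, so $\int_\Omega(\bm u-\Pi\bm u)\cdot\Delta\bm u\le0$. The computation above then applies to $\int_\Omega|\bm u-\Pi\bm u|^2$ on any compact interval of existence. Thus $\bm u$ takes its values in $\cR$, and so it is global, bounded and persistent.
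\end{proof}

\section{Reaction-diffusion systems with variable coefficients}\label{sec:var}

\subsection{Definitions}

Consider a reversible pair $\bm y\rev\bm y'$ with variable coefficients. Where the monomials $\bm u^{\bm y}$ and $\bm u^{\bm y'}$ are comparable, the net flux can have either sign. Where $\bm u^{\bm y}$ dominates, the flux is positive and of the order of $\bm u^{\bm y}$. This is the cone constraint for the fan with the single wall $(\bm y'-\bm y)^\perp$. We now give an algebraic form of it.

Let $\bm u$ be a smooth positive vector function on $\overline\Omega\times[0,\infty)$. Suppose that some of its components $\bm s=(s_1,\dots,s_m)$, called \emph{signals}, have a constant sum $R$. Let $\Gamma$ be a nonnegative polynomial on $\bR^m$ with $\Gamma(\bm s(x,t))=0$ for all $(x,t)$, and put
\[
\Sigma=\Big\{\bm s\in\bR^m_{\ge0}\ \Big|\ \sum_js_j=R\Big\},\qquad Z=\{\bm s\in\Sigma\mid\Gamma(\bm s)=0\}.
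\]

\begin{definition}\label{def:adm}
A function $J(x,t)$ is an \emph{admissible flux} from $\bm y$ to $\bm y'$ if there are polynomials $Q$ and $G$ such that
\[
\bm u^{\bm y'}=\bm u^{\bm y}Q(\bm s),\qquad J=\bm u^{\bm y}G(\bm s)\qquad\text{for all }(x,t),
\]
where $Q\ge0$ on $Z$, and $G>0$ at every point of $Z$ at which $Q=0$.
\end{definition}

\subsection{Realization with constant coefficients}

\begin{theorem}\label{thm:real}
Suppose that $\bm u$ satisfies the Neumann boundary condition and that
\[
\partial_tu_i-d_i\Delta u_i=\sum_lJ_l\,(\bm y_l'-\bm y_l)_i\qquad(i=1,\dots,n),
\]
where the sum is finite and $J_l$ is an admissible flux from $\bm y_l$ to $\bm y_l'$. Then $\bm u$ solves a reversible system \eqref{rd} with constant rates. Its reactions have the form $\bm y_l+\bm a\rev\bm y_l'+\bm a$, where the complex $\bm a$ consists of signal species.
\end{theorem}

We use P\'olya's theorem \cite[Theorem 56]{HLP}. It states that if a homogeneous polynomial is positive on $\bR^m_{\ge0}\setminus\{\bm0\}$, then in its product with a sufficiently high power of $s_1+\dots+s_m$, every monomial of the resulting degree has a positive coefficient. Reversible systems that vanish on an algebraic curve were constructed in a related spirit in \cite{BCY}.

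\begin{proof}
Consider one flux $J$, with its polynomials $Q$ and $G$. The set $Z\cap\{G\le0\}$ is compact and $Q$ is positive on it. Hence $G+LQ>0$ on $Z$ for some $L>0$. For the same reason, there is $L'>0$ such that $\kappa=G+LQ+L'\Gamma$ is positive on all of $\Sigma$. Along $\bm u$ we have
\[
J=\kappa(\bm s)\,\bm u^{\bm y}-L\,\bm u^{\bm y'} .
\]
The linear form $(s_1+\dots+s_m)/R$ equals $1$ on $\Sigma$. We use it to homogenize $\kappa$, and then apply P\'olya's theorem. For some degree $D$ this gives
\[
\kappa(\bm s)=\sum_{|\bm a|=D}k^+_{\bm a}\bm s^{\bm a},\qquad
L=L\Big(\frac{s_1+\dots+s_m}{R}\Big)^{D}=\sum_{|\bm a|=D}k^-_{\bm a}\bm s^{\bm a}\qquad\text{on }\Sigma,
\]
with all $k^\pm_{\bm a}>0$. Thus $J$ is the total net flux of the reactions $\bm y+\bm a\rev\bm y'+\bm a$ with rate constants $k^\pm_{\bm a}$. We do this for each $l$, adding the rate constants if a reaction occurs more than once.
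\end{proof}

\section{Example systems}\label{sec:ex}

\subsection{Reversible systems with extinction and unbounded growth}

We now prove Theorem \ref{thmA}. After rescaling space and time, we may assume that
\[
\Omega=(-\pi/2,\pi/2),\qquad d_\pm=1\pm\delta,\qquad0<\delta<1 .
\]

The mechanism is as follows. A rare substance $X$ is exchanged reversibly with a plentiful substance $Y$, at a rate proportional to a high power of $X$. At each time $t\in\pi\bZ_{\ge0}$, unequal diffusion gathers a small part of $X$ into a narrow peak at $x=0$. In the peak $X$ is comparable to $Y$, so the exchange can remove $X$. Elsewhere the exchange produces $X$, but slightly less than was removed. The fast reactions that form the peaks are catalyzed by a substance $A$, which has peaks at the same points. A substance $W$ has troughs instead of peaks, and it accumulates.

\bigskip\noindent
{\bf Coordinates.}
Let $N\ge4$ be an even integer, to be chosen large. Put $\nu=24N$ and $K=2\nu+4$. Define $\mu(t)$ by
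\[
\dot\mu=-\mu^{K+1}/N,\qquad\mu(0)=1/2,
\]
so that $\mu$ is positive and decreases to $0$. Put
\begin{gather*}
\xi=\sin x,\qquad b=\sin t,\qquad c=\cos t,\qquad\rho=(\xi^4+b^2+\mu^{4N})^{1/4},\\
v=\rho^{1/N},\qquad z=\mu/v,\qquad\sigma=\xi/\rho,\qquad\tau=b/\rho^2 .
\end{gather*}
All functions below are smooth functions of $(\xi,t)$, so they satisfy the Neumann condition at $x=\pm\pi/2$.

From now on, \emph{polynomial} means polynomial in $\bm g=(\sigma,\tau,z,v,c)$. In particular, $\rho=v^N$, $\xi=\sigma\rho$, $b=\tau\rho^2$ and $\mu=zv$ are polynomials. The values of $\bm g$ lie in
\[
\cV=\{\bm g\in\bR^5\mid\sigma^4+\tau^2+z^{4N}=1,\ \ b^2+c^2=1,\ \ \xi^2\le1+\eta,\ \ \mu^2\le1\}.
\]
Here $\eta\in(0,1]$ is an absolute constant, fixed in Lemma \ref{lem:source}. On $\cV$ we have $\rho^4=\xi^4+b^2+\mu^{4N}\le6$. Hence
\[
|\sigma|,|\tau|,|z|,|c|\le1,\qquad|v|\le2,\qquad0\le\rho\le2,\qquad v^2=\rho^{2/N}\qquad\text{on }\cV .
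\]
A statement about the values of a function on $\cV$ refers to the polynomial expression given for it.

Put $\omega=\frac12\tau c-z^{4N}\mu^K\rho^2$, so that $|\omega|\le5$ on $\cV$. Differentiation gives
\[
\rho\,\partial_\xi\log\rho=\sigma^3,\qquad\rho^2\partial_t\log\rho=\omega .
\]
It follows that the operators $\rho\,\partial_\xi$ and $\rho^2\partial_t$ send each of $\sigma,\tau,c,\log v,\log z$ to a polynomial. Moreover $\partial_x^2=(1-\xi^2)\partial_\xi^2-\xi\partial_\xi$ and $\rho^2\partial_\xi^2=(\rho\,\partial_\xi)^2-\sigma^3\rho\,\partial_\xi$. Therefore, if $H$ is a constant or one of $v^{-2},z^2,z^{-2}$, then
\begin{equation}\label{closed}
(\partial_t-d_\pm\partial_x^2)(H\cdot\text{polynomial})=\rho^{-2}H\cdot\text{polynomial}.
\end{equation}
We also record four identities, valid for real $\beta$, in which $q=\sigma^4$:
\begin{equation}\label{four}
\begin{aligned}
\rho^\beta\,\partial_x^2(\xi^2\rho^{-\beta})&=2-4\xi^2+\beta(1-\xi^2)\big((\beta+4)q^2-7q\big)+\beta\xi^2q,\\
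\rho^\beta\,\partial_x^2(bc\,\rho^{-\beta})&=\beta\tau c\,\big[(1-\xi^2)\sigma^2\big((\beta+4)q-3\big)+\rho^2q\big],\\
\rho^\beta\,\partial_t(\xi^2\rho^{-\beta})&=-\beta\sigma^2\omega,\\
\rho^\beta\,\partial_t(bc\,\rho^{-\beta})&=1-2b^2-\beta\tau c\,\omega .
\end{aligned}
\end{equation}
The first two follow from $\partial_\xi\rho^{-\beta}=-\beta\sigma^3\rho^{-\beta-1}$ and $\partial_\xi^2\rho^{-\beta}=\beta\sigma^2((\beta+4)q-3)\rho^{-\beta-2}$.

\bigskip\noindent
{\bf Construction of the peaks and troughs.}
If several species are only converted into one another, then $m=\sum u_i$ and $p=\sum d_iu_i$ satisfy $\partial_tm=\partial_x^2p$. The next lemma gives solutions of this equation with $p/m$ close to $1$ and with arbitrarily large spatial contrast.

\begin{lemma}\label{lem:peak}
For $e\in\{1,-1\}$ put
\[
\Psi_e=\big(\tfrac12\xi^2+bc\big)(v^{-2e}-1),\qquad m_e=1+\partial_x^2\Psi_e,\qquad p_e=1+\partial_t\Psi_e .
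\]
Then $\partial_tm_e=\partial_x^2p_e$. The functions $\hat m_e=v^{2e}m_e$ and $\hat p_e=v^{2e}p_e$ are polynomials, and both equal $1+O(1/N)$ on $\cV$, with an absolute implied constant.
\end{lemma}

\begin{proof}
The first assertion is clear. We apply \eqref{four} with $\beta=2e/N$ and with $\beta=0$, and obtain
\[
\hat m_e=1-2\sigma^2T+Q_1/N,\qquad\hat p_e=1-2\tau^2\rho^2T+Q_2/N,\qquad T=v^{2N}-v^{2N+2e}.
\]
Here $Q_1,Q_2$ are polynomials bounded on $\cV$ by an absolute constant. On $\cV$, the mean value theorem in the exponent gives
\[
|T|=|\rho^2-\rho^{2+2e/N}|\le\frac2N\ \sup\{r^s|\log r|\mid0<r\le2,\ 1\le s\le3\}.\qedhere
\]
\end{proof}

\bigskip\noindent
{\bf Construction of the exchange flux.}
The substance $X$ will have size $z^2$, and $Y$ will have size of order one. So the exchange must produce $X$ wherever $z$ is small. The next lemma gives a source of this sign that is nevertheless an exact derivative.

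\begin{lemma}\label{lem:source}
Put $m_0=-bc\,z^{2\nu}$ and $p_0=-\frac1{20}\xi^2z^{2\nu}$. Then
\[
\partial_tm_0-\partial_x^2p_0=z^{2\nu}\Theta
\]
for a polynomial $\Theta$. There is an absolute constant $\eta\in(0,1]$ for which $\Theta>0$ on $\cV\cap\{z=0\}$.
\end{lemma}

\begin{proof}
We have $z^{2\nu}=\mu^{2\nu}\rho^{-48}$ and $\partial_t\mu^{2\nu}=-48\mu^{2\nu+K}$. By \eqref{four} with $\beta=48$,
\[
\Theta=48\,bc\,\mu^K-1+2b^2+48\,\tau c\,\omega+\tfrac1{20}B,
\]
where
\[
B=(1-\xi^2)(2-336q+2496q^2)+\xi^2(48q-2).
\]
On $\cV\cap\{z=0\}$ we have $\mu=0$, $\omega=\tau c/2$, $\tau^2=1-q$ and $c^2=1-b^2$. So there
\begin{equation}\label{theta0}
\Theta=\big[b^2+(1-b^2)(23-24q)\big]+\tfrac1{20}B .
\end{equation}
Suppose first that $q,b^2,\xi^2\in[0,1]$. Then the square bracket and $B$ are convex combinations of two terms each.

If $q\le1/2$, the bracket is at least $1$. Also $B\ge-10$, since $2-336q+2496q^2>-10$ for all $q$. Hence $\Theta\ge1/2$. If $q\ge1/2$, the bracket is at least $-1$ and $B\ge22$. Hence $\Theta\ge1/10$.

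The expression \eqref{theta0} does not involve $N$. By continuity, it remains positive for $q,b^2\in[0,1]$ and $\xi^2\in[0,1+\eta]$, if $\eta$ is small enough.
\end{proof}

For $e\in\{1,-1\}$ we combine the two lemmas and put
\[
M_e=\mu^{2e}m_e+\frac eN\,m_0,\qquad P_e=\mu^{2e}p_e+\frac eN\,p_0 .
\]
Then $z^{-2e}M_e$ and $z^{-2e}P_e$ are polynomials equal to $1+O(1/N)$ on $\cV$. Since $\partial_t\mu^{2e}=-(2e/N)\mu^{K+2e}$ and $\mu^K=z^{2\nu+4}v^K$,
\begin{equation}\label{src}
\partial_tM_e-\partial_x^2P_e=e\,z^{2\nu}\Theta_e,\qquad
\Theta_e=\frac1N\big(\Theta-2z^{4+2e}v^K\hat m_e\big).
\end{equation}
Both $\Theta_1$ and $\Theta_{-1}$ are polynomials, and both are positive on $\cV\cap\{z=0\}$.

\bigskip\noindent
{\bf The species.}
We use the same letter for a species and its concentration. The species that will go extinct is
\[
V=\mu^2/N .
\]
To each letter $U\in\{A,X,Y,W\}$ we assign three functions $H,M,P$. The last column below follows from Lemma \ref{lem:peak} and \eqref{src}.
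\begin{equation}\label{pools}
\begin{array}{c|c|c|c|c}
U&H&M&P&\partial_tM-\partial_x^2P\\\hline
A&v^{-2}&m_1+V&p_1&\dot V\\
X&z^2&M_1-V&P_1&z^{2\nu}\Theta_1-\dot V\\
Y&N&N-M_1-V&N-P_1&-z^{2\nu}\Theta_1-\dot V\\
W&z^{-2}&M_{-1}&P_{-1}&-z^{2\nu}\Theta_{-1}
\end{array}
\end{equation}
In each row, $M/H$ and $P/H$ are polynomials equal to $1+O(1/N)$ on $\cV$. For the second row this uses $V/z^2=v^2/N$. Each row defines three species,
\[
U_0=\frac H4,\qquad U_+=\frac12\Big(M+\frac{P-M}\delta\Big)-\frac H4,\qquad U_-=\frac12\Big(M-\frac{P-M}\delta\Big).
\]
On $\cV$, the polynomials $U_+/H$ and $U_-/H$ differ from $1/4$ and $1/2$ by $O(1/(N\delta))$. We now fix $N$ so large that they are positive on $\cV$.

Finally we introduce eight signals. With $\lambda=(1+\eta-\xi^2)/\eta$, put
\[
S_j=3+g_j\ \ (1\le j\le5),\qquad S_6=1-\mu^2,\qquad S_7=\lambda+\lambda^2+\lambda^3,\qquad S_8=R-\sum_{j=1}^7S_j ,
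\]
where the constant $R$ is so large that $S_8>0$ on $\cV$. We now have $1+12+8=21$ species. All of them are smooth and strictly positive on $\overline\Omega\times[0,\infty)$, because there $0<\mu\le1/2$ and $\lambda\ge1$.

We give the four species $U_-$ the diffusion coefficient $d_-$, and all other species the coefficient $d_+$. For each species, let $\cL=\partial_t-d\,\partial_x^2$ with its own coefficient $d$. Since $U_0+U_++U_-=M$ and $d_+(U_0+U_+)+d_-U_-=P$, we have
\begin{equation}\label{sums}
\cL U_0+\cL U_++\cL U_-=\partial_tM-\partial_x^2P,\qquad\sum_{j=1}^8\cL S_j=0 .
\end{equation}

To use Section \ref{sec:var}, we regard polynomials in $\bm g$ as polynomials in $\bm s\in\bR^8$ by setting $g_j=s_j-3$ for $j\le5$. We take
\[
\Gamma=(\sigma^4+\tau^2+z^{4N}-1)^2+(b^2+c^2-1)^2+(s_6-1+\mu^2)^2+(s_7-\lambda-\lambda^2-\lambda^3)^2 ,
\]
which vanishes along our signals. At a point of $Z$, the inequalities $s_6\ge0$ and $s_7\ge0$ give $\mu^2\le1$ and $\lambda\ge0$. Thus $\bm s\in Z$ implies $\bm g\in\cV$, and it suffices to check the sign conditions of Definition \ref{def:adm} on $\cV$.

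\begin{proof}[Proof of Theorem \ref{thmA}]
Consider the following pairs of complexes, with fluxes counted from left to right.
\[
\begin{array}{c|l|l}
&\text{pair}&\text{flux}\\\hline
1&NA_0+U_0\rev NA_0+U_\pm\quad(U=A,X,Y,W)&\cL U_\pm\\
2&NA_0+Y_0\rev NA_0+S_j\quad(j=1,\dots,5,8)&\cL S_j\\
3&Y_0\rev S_j\quad(j=6,7)&\cL S_j\\
4&A_0+V\rev X_0+Y_0&-\dot V\\
5&\nu X_0+Y_0\rev(\nu+1)X_0&z^{2\nu}\Theta_1\\
6&(\nu+1)X_0+W_0\rev(\nu+1)X_0&z^{2\nu}\Theta_{-1}
\end{array}
\]
For each species, the net production by these fluxes equals $\cL$ applied to that species. This is immediate for $U_\pm$, $S_j$ and $V$. For the four species $U_0$, it follows from \eqref{sums} and the last column of \eqref{pools}. We check that each flux is admissible.

\smallskip\noindent
\emph{Rows 1 and 2.} Since $A_0^N=4^{-N}\rho^{-2}$, the left monomial is a positive constant times $\rho^{-2}H$, where $H=N$ in row 2. By \eqref{closed}, the flux is this monomial times a polynomial. The ratio $Q$ of the two monomials is $4U_\pm/H$ or $4S_j/N$. It is strictly positive on $\cV$, so there is no further condition.

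\smallskip\noindent
\emph{Row 3.} The left monomial is the constant $N/4$, and $Q=4S_j/N\ge0$ on $\cV$. We have $\cL S_6=2\mu^{K+2}/N$, which is positive where $S_6=0$ because $K$ is even. The function $\cL S_7$ is a polynomial in $\xi$. Where $S_7=0$ we have $\xi^2=1+\eta$, and there
\[
(1-\xi^2)\partial_\xi^2S_7-\xi\partial_\xi S_7
=-\eta\Big(-\frac2\eta+\frac{8(1+\eta)}{\eta^2}\Big)+\frac{2(1+\eta)}\eta=-4-\frac6\eta .
\]
So $\cL S_7=d_+(4+6/\eta)>0$ at these points.

\smallskip\noindent
\emph{Row 4.} The monomials are $z^2/(4N)$ and $Nz^2/16$, so $Q$ is a positive constant. The flux equals $2z^2v^2\mu^K/N^2$, which is the left monomial times a polynomial.

\smallskip\noindent
\emph{Rows 5 and 6.} Up to positive constant factors, the left monomial is $z^{2\nu}$, the ratio is $Q=z^2$, and $G=\Theta_{\pm1}$. We showed after \eqref{src} that $\Theta_{\pm1}>0$ on $\cV\cap\{z=0\}$.

\smallskip
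By Theorem \ref{thm:real}, the $21$ functions solve a reversible system \eqref{rd} with constant rates. Since $\rho\ge|\sin x|$,
\[
\int_\Omega W_0\,dx=\frac1{4\mu^2}\int_\Omega\rho^{2/N}dx\ge\frac1{4\mu^2}\int_\Omega|\sin x|^{2/N}dx\longrightarrow\infty .
\]
This proves (b).

For (a), omit the species $W_0,W_+,W_-$ and the pairs that contain them. The other $18$ equations are unchanged, because $A_0$ and $X_0$ appear in those pairs only as catalysts. Each remaining pair has the same number of molecules on both sides, and so does each reaction produced from it by Theorem \ref{thm:real}. The species $V=\mu(t)^2/N$ tends to zero uniformly in $x$.
\end{proof}

\begin{remark}
At $x=0$ and $t\in\pi\bZ_{\ge0}$ we have $A_0=\mu^{-2}/4$. So the solution in part (a) is unbounded, as Theorem \ref{thmB} requires. The peaks have width of order $\mu^N$. No fixed set of compartments resolves all of them, which is why the persistence of every compartment model does not pass to the continuum.
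\end{remark}

\subsection{Bimolecular networks}

The networks above have reactions of high order. For mass conserving bimolecular networks the behavior is the opposite. Fellner, Morgan and Tang \cite{FMT} proved the following for the Neumann problem in any space dimension, with arbitrary $d_i>0$. Let $\bm f$ be locally Lipschitz, and suppose that on $\bR^n_{\ge0}$ we have $f_i\ge0$ where $u_i=0$, $\sum_if_i\le0$, and $|f_i|\le C(1+|\bm u|^2)$. Then the solution with bounded nonnegative initial data is global and bounded uniformly in time.

\begin{corollary}
Let the network be weakly reversible, with at most two molecules in each complex. Suppose that there is $\bm w\in\bR^n_{>0}$ with $\bm w\cdot(\bm y'-\bm y)=0$ for every reaction. Then every positive solution of \eqref{rd} is global, bounded and persistent, for all rate constants and all positive diffusion coefficients.
\end{corollary}

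\begin{proof}
The result of \cite{FMT}, applied to the variables $w_iu_i$, shows that the solution is global and bounded. Theorem \ref{thmB}(a) shows that it is persistent.
\end{proof}

The corollary allows boundary equilibria, and it does not require complex balance.

\section{Future work}

Theorem \ref{thmA} exhibits one exact solution for each network, and we do not know whether extinction can occur for an open set of initial data. We have not tried to minimize the number of species or the order of the reactions. In particular, it remains open whether a bimolecular weakly reversible system without a positive conservation law can have an unbounded solution.

In Theorem \ref{thmA}(b) the total mass grows only like a small power of $t$. If peaks could be formed at a number of places that increases with time, the same mechanism might give infinite mass in finite time. This would show that the existence theory of \cite{Fi} also has no extension to all reversible networks.

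\end{document}
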